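\documentclass{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\norm[2]{{\Vert{#1}\Vert_{#2}}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\BC{\mathbb{C}}
\newcommand\BN{\mathbb{N}}
\newcommand\BR{\mathbb{R}}
\newcommand\BT{\mathbb{T}}
\newcommand\cA{\mathcal{A}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\e{\mathrm{e}}
\newcommand\OU{{Ornstein--Uhlenbeck}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}


\title[Multipliers of the Ornstein--Uhlenbeck operator]
{The spectral multipliers \\ of the Ornstein--Uhlenbeck operator \\
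and their independence of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider arbitrary spectral multipliers $m(\cL)$ of the \OU\ operator on
Euclidean space with the Gaussian measure $\ga$. Up to endpoints, we determine
the exponents $p\le q$ for which $m(\cL)$ is bounded from $L^p(\ga)$ to
$L^q(\ga)$, in terms of the singularities of the generating function of $m$.
The answer does not depend on the dimension. Indeed, a multiplier which is
bounded on $L^p(\ga)$ in dimension one, or merely on exponential functions, is
bounded on $L^r(\ga)$ for all $r$ strictly between $p$ and $p'$, uniformly in
the dimension. We deduce the same principle for operators of Riesz transform
type, and find all idempotent multipliers. We also characterise, up to
endpoints, the dimension-free radial multipliers of the discrete cube and the
continuous ones of $\BR^d$.
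\end{abstract}

\maketitle

\section{Introduction}

Let $\ga$ be the probability measure $\pi^{-d/2}\,\e^{-|x|^2}\wrt x$ on
$\BR^d$, and let
$$
\cL=-\frac12\,\Delta+x\cdot\nabla
$$
be the \OU\ operator, which is self-adjoint in $L^2(\ga)$. Its eigenvalues are
the integers $k$ in $\BN=\{0,1,\ldots\}$, and the range of the corresponding
spectral projection $\cP_k$ is spanned by the Hermite polynomials of
degree~$k$. To each sequence $m:\BN\to\BC$ we associate the operator
$$
m(\cL)=\sum_{k=0}^\infty m(k)\,\cP_k,
$$
defined initially on polynomials. Such operators are the multipliers of Hermite
expansions or, in infinite dimension, of Wiener chaos expansions. Composing them
with $\partial_i$ or with its adjoint $\partial_i^*=2x_i-\partial_i$, one
obtains the first-order operators
\begin{equation}\label{f: first order}
\partial_i\, m(\cL),\qquad m(\cL)\,\partial_i,\qquad
m(\cL)\,\partial_i^*,\qquad \partial_i^*\, m(\cL).
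\end{equation}
For $m(k)=k^{-1/2}$, $k\ge1$, these are the Gaussian Riesz transforms.

The role of the dimension is a central issue in this subject, since only
estimates which are uniform in $d$ pass to Wiener space. Meyer \cite{M} proved
such estimates for the Riesz transforms on $L^p(\ga)$, $1<p<\infty$. Uniform
weak type $1$ estimates were obtained recently in \cite{CCLZ,GM}, by the method
of \cite{OSS}. On the other hand, Mauceri, Meda and Sj\"ogren \cite{MMS2}
discovered that two of the four Riesz transforms map the Hardy space $H^1(\ga)$
of \cite{MM} into $L^1(\ga)$ only when $d=1$.

For multipliers, many sufficient conditions are known. Meyer's multiplier
theorem (see \cite[Section~1.4]{N}) covers functions which are holomorphic at
infinity. Set
$$
\phi_p=\arcsin|2/p-1|
\qquad\hbox{and}\qquad
S_\phi=\{\la\in\BC\setminus\{0\}:|\arg\la|<\phi\}.
$$
Bounded holomorphic functions in $S_{\phi_p}$, with some smoothness on the
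boundary, are multipliers of $L^p(\ga)$ \cite{GMMST,MMS1}. Carbonaro and
Dragi\v{c}evi\'c \cite{CD} proved a result of this kind for all symmetric
contraction semigroups, hence with bounds independent of~$d$. In the opposite
direction, Pollard \cite{Po} showed that Hermite series may diverge in
$L^p(\ga)$ when $p\ne2$. Hebisch, Mauceri and Meda \cite{HMM} proved that if $M$
is continuous on $\BR^+$ and \emph{all the dilates} $M(t\cL)$ are uniformly
bounded on $L^p(\ga)$, then $M$ extends holomorphically to $S_{\phi_p}$. This is
the earlier result closest to ours. It gives no information about a single
operator $m(\cL)$, and the example $m(k)=(-1)^k$ shows that its conclusion is
then false.

Two questions arise. Which sequences $m$ give bounded operators on $L^p(\ga)$,
or from $L^p(\ga)$ to $L^q(\ga)$ with $q>p$? And which of these operators are
bounded uniformly in the dimension?

We shall answer both questions, up to the endpoints of the range of exponents.
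The criterion is that the generating function $\sum_k m(k)\,z^{-k-1}$ continues
holomorphically to the complement of an explicit convex set, and grows at most
like a simple pole at $\pm1$. Moreover, the two questions have the same answer:
\emph{dimension-free bounds follow automatically from boundedness on the line}.
The same is true of the operators (\ref{f: first order}), so that for them a
dependence on $d$ like that found in \cite{MMS2} can occur only at an endpoint.
There is no such principle for the Laplacian, since the ball multiplier is
bounded on $L^p(\BR)$ for $1<p<\infty$, but on $L^p(\BR^2)$ only for $p=2$
\cite{F}.

The proofs are short, but they rely on two deep results: the theorem of
\cite{CD}, and the complex hypercontractivity theorem of Weissler \cite{W} and
Epperson \cite{E}. Testing on exponentials is the classical way of showing that
hypercontractive estimates are sharp, and integrals over the region of
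contractivity were used to bound multipliers in \cite{GMMST,EI}. The new point
is a converse. Exponentials of one variable detect exactly the support function
of that region, and P\'olya's theory of entire functions of exponential type
\cite{P} then represents \emph{every} bounded multiplier as an integral around it.

Section~\ref{s: prel} collects notation and the known results that we need. The
theorems are stated in Section~\ref{s: statements} and proved in
Sections~\ref{s: cont}--\ref{s: transf}.

\section{Preliminaries}\label{s: prel}

Unless otherwise stated, $1<p\le q<\infty$, and $p'$ is the exponent conjugate
to~$p$. We write $\norm{m}{p,q;d}$ for the least constant $C\le\infty$ such that
$\norm{m(\cL)f}{q}\le C\,\norm{f}{p}$ for all complex polynomials $f$ on
$\BR^d$. Here and in similar symbols, the pair $p,p$ is abbreviated to~$p$. This
quantity is nondecreasing in $d$, and its supremum over $d$ is the norm of
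$m(\cL)$ on Wiener space. By duality, $\norm{m}{p;d}=\norm{m}{p';d}$. Testing on
Hermite polynomials gives
\begin{equation}\label{f: sup}
\sup_k|m(k)|\le\norm{m}{p,q;1},
\end{equation}
so that only bounded sequences need be considered. For these we set
$$
F(w)=\sum_{k=0}^\infty m(k)\,\frac{w^k}{k!}\quad(w\in\BC)
\qquad\hbox{and}\qquad
G(z)=\sum_{k=0}^\infty\frac{m(k)}{z^{k+1}}\quad(|z|>1).
$$

For $a$ in $\BC$, consider the exponential
$$
e_a(x)=\e^{2ax-a^2}=\sum_{k=0}^\infty H_k(x)\,\frac{a^k}{k!},\qquad x\in\BR.
$$
The series converges in each $L^p(\ga)$, and a Gaussian integration yields
\begin{equation}\label{f: Q}
\norm{e_a}{p}=\e^{Q_p(a)},
\qquad\hbox{where}\qquad
Q_p(a)=(p-1)\,(\Re a)^2+(\Im a)^2.
\end{equation}
Since $\int H_k^2\wrt\ga=2^kk!$, we have $\int (m(\cL)e_a)\,e_b\wrt\ga=F(2ab)$.
Hence the \emph{testing constant}
\begin{equation}\label{f: test}
[m]_{p,q}=\sup_{a,b\in\BC}\,|F(2ab)|\,\e^{-Q_p(a)-Q_{q'}(b)}
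\end{equation}
satisfies $[m]_{p,q}\le\norm{m}{p,q;1}$, by H\"older's inequality.

We denote by $z^{\cL}$ the operator with multiplier $k\mapsto z^k$. Thus
$z^{\cL}e_a=e_{za}$, and $(-1)^{\cL}f(x)=f(-x)$. Define
$$
E_{p,q}=\{z\in\BC: Q_q(za)\le Q_p(a)\ \hbox{ for all } a\in\BC\}.
$$
This is a compact convex subset of the closed unit disc, symmetric in both axes,
and $0$ is an interior point. The identity
\begin{equation}\label{f: difference}
2\,\bigl[Q_p(a)-Q_q(za)\bigr]
=(p-q|z|^2)\,|a|^2+\Re\bigl[\bigl(p-2-(q-2)z^2\bigr)\,a^2\bigr]
\end{equation}
shows that $E_{p,q}$ is given by the inequality $|p-2-(q-2)z^2|\le p-q|z|^2$.
In particular,
\begin{equation}\label{f: lens}
E_p=\{z: \,|1-z^2|\,\sin\phi_p\le1-|z|^2\}.
\end{equation}
We use this formula also for $p=1$, where it gives $E_1=[-1,1]$. For $1<p<2$,
the set $E_p$ is a lens with vertices $\pm1$. Indeed, since
$|1-z^2|^2=(1-|z|^2)^2+4(\Im z)^2$, it is the intersection of the two closed
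discs with centres $\pm i\tan\phi_p$ and radius $\sec\phi_p$.

These lenses increase with $p$. Moreover, if $1\le p<s<2$, then
\begin{equation}\label{f: dist}
\dist(z,E_p)\ge c\,\dist(z,\{\pm1\})\qquad\forall z\notin E_s.
\end{equation}
This is clear for $|z|\ge2$. In the disc $|z|\le2$, the function
$|1-z^2|\sin\phi_p-1+|z|^2$ is Lipschitz. It is nonpositive on $E_p$ and at
least $(\sin\phi_p-\sin\phi_s)\,|1-z^2|$ off $E_s$, which gives
(\ref{f: dist}).

We shall use the following three results.

\begin{theorem}[Weissler \cite{W}, Epperson \cite{E}]\label{t: WE}
If $1<p\le q<\infty$ and $z\in E_{p,q}$, then $z^{\cL}$ is a contraction from
$L^p(\ga)$ to $L^q(\ga)$ in every dimension.
\end{theorem}

\begin{theorem}[Carbonaro and Dragi\v{c}evi\'c \cite{CD}]\label{t: CD}
Let $\cA$ be a nonnegative self-adjoint operator in $L^2$ of a $\sigma$-finite
measure space, such that $\e^{-t\cA}$ is contractive on $L^1$ and on $L^\infty$
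for all $t>0$. If $1<r<\infty$, $\phi_r<\phi<\pi/2$ and $M$ is bounded and
holomorphic in $S_\phi$, then the norm of $M(\cA)$ on $L^r$ is at most
$C\,\bigl(\sup_{S_\phi}|M|+|M(0)|\bigr)$, where $C$ depends only on $r$
and~$\phi$.
\end{theorem}

\begin{theorem}[Meyer \cite{M}]\label{t: Meyer}
For $1<r<\infty$ and polynomials $f$, the quantities $\norm{\,|\nabla f|\,}{r}$
and $\norm{\cL^{1/2}f}{r}$ are comparable, with constants depending only on~$r$.
\end{theorem}

In the proofs, $C<\infty$ and $c>0$ denote constants that may depend on the
exponents involved, but never on $d$ or $m$.

\section{Statements of results}\label{s: statements}

Our main estimate reduces all dimensions to exponentials of one variable.

\begin{theorem}\label{t: main}
Suppose that $1<p<2$ and $p<r<p'$. There exists a constant $C$, depending only
on $p$ and $r$, such that for every bounded sequence $m$
$$
\sup_d\,\norm{m}{r;d}\le C\,[m]_p\le C\,\norm{m}{p;1}.
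$$
\end{theorem}

The next two theorems describe the multipliers themselves.

\begin{theorem}\label{t: char}
Suppose that $1\le p<2$, and let $m$ be a bounded sequence. The following are
equivalent.
\begin{enumerate}
\item[(i)] In dimension one, $m(\cL)$ is bounded on $L^r(\ga)$ for each $r$ in
$(p,p')$.
\item[(ii)] $[m]_r<\infty$ for each $r$ in $(p,2)$.
\item[(iii)] $G$ extends holomorphically to $\BC\setminus E_p$, and for each $r$
in $(p,2)$
$$
\sup_{z\notin E_r}\,\dist(z,\{\pm1\})\,|G(z)|<\infty.
$$
\item[(iv)] For each $r$ in $(p,2)$ one can write
\begin{equation}\label{f: repr}
m(k)=M_+(k)+(-1)^k\,M_-(k)+\int z^k\wrt\mu(z)\qquad\forall k\in\BN,
\end{equation}
where $M_\pm$ are entire functions, bounded in a sector $S_\phi$ with
$\phi>\phi_r$, and $\mu$ is a complex measure with compact support in
$E_r\setminus\{\pm1\}$.
\item[(v)] For each $r$ in $(p,p')$, the operator $m(\cL)$ is bounded on
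$L^r(\ga)$ uniformly in the dimension.
\end{enumerate}
\end{theorem}

With $p=1$, this is an exact description of the sequences that satisfy the
conclusion of Meyer's multiplier theorem, that is, boundedness on $L^r$ of
Wiener space for all $r$ in $(1,\infty)$.

\begin{theorem}\label{t: pq}
Suppose that $1<p<q<\infty$, and let $m$ be a bounded sequence. The following
are equivalent.
\begin{enumerate}
\item[(i)] $\norm{m}{r,s;1}<\infty$ whenever $p<r\le s<q$.
\item[(ii)] $G$ extends holomorphically to $\BC\setminus E_{p,q}$.
\item[(iii)] $\sup_d\norm{m}{r,s;d}<\infty$ whenever $p<r\le s<q$.
\end{enumerate}
\end{theorem}

At the endpoint, testing on exponentials gives a dimension-free estimate with a
loss of derivatives, and on the diagonal some loss is unavoidable.

\begin{theorem}\label{t: endpoint}
{\rm(i)} If $[m]_{p,q}<\infty$ and $\nu>1$, then $(I+\cL)^{-\nu}m(\cL)$ is
bounded from $L^p(\ga)$ to $L^q(\ga)$ uniformly in the dimension.

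{\rm(ii)} For each $p$ in $(1,2)$ there exists a bounded sequence $m$ such that
$[m]_p<\infty$ and $\norm{m}{p;1}=\infty$.
\end{theorem}

\begin{remark}
Thus the first inequality in Theorem~\ref{t: main} fails for $r=p$. We do not
know whether $\norm{m}{p;1}<\infty$ implies $\sup_d\norm{m}{p;d}<\infty$.
\end{remark}

We turn to some consequences.

\begin{corollary}\label{c: Riesz}
Let $m$ be any sequence, and let $T$ be one of the four operators
{\rm(\ref{f: first order})}. If $T$ is bounded on $L^p(\ga)$ in dimension one,
then it is bounded on $L^r(\ga)$ uniformly in the dimension, for each $r$
strictly between $p$ and~$p'$.
\end{corollary}

\begin{proof}
The last two operators are the transposes of the first two, and
$m(\cL)\,\partial_i=\partial_i\,m_1(\cL)$, where $m_1(k)=m(k-1)$ and $m_1(0)=0$.
So we may take $T=\partial_i\,m(\cL)$. Set $\widetilde m(k)=\sqrt k\,m(k)$. By
Theorem~\ref{t: Meyer} in dimension one, $\norm{\widetilde m}{p;1}<\infty$.
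Theorem~\ref{t: main} and duality give $\sup_d\norm{\widetilde m}{r;d}<\infty$,
and Theorem~\ref{t: Meyer} in dimension $d$ then bounds the whole vector
$\nabla m(\cL)$.
\end{proof}

In particular, suppose that $T$ is bounded on $L^2(\ga)$ and from $H^1(\ga)$ to
$L^1(\ga)$ on the line. By \cite{MMS2}, the latter property may be lost in the
plane. Nevertheless, interpolation \cite{MM} and the corollary show that $T$ is
bounded on every $L^r(\ga)$, $1<r<\infty$, uniformly in~$d$.

\begin{corollary}\label{c: idem}
Suppose that $p\ne2$. If $m(\cL)$ is bounded on $L^p(\ga)$ in some dimension,
then $m(k+2)-m(k)=O(1/k)$. For $\Lambda\subset\BN$, the projection
$\sum_{k\in\Lambda}\cP_k$ is bounded on $L^p(\ga)$ if and only if $\Lambda$
differs by a finite set from one of $\emptyset$, $\BN$, $2\BN$ and $2\BN+1$.
\end{corollary}

\begin{proof}
We may assume $p<2$. By Theorems~\ref{t: main} and~\ref{t: char}, $m$ has the
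form (\ref{f: repr}). The integral there decays exponentially in $k$, and
$M_\pm'(\la)=O(1/\la)$ for $\la>0$ by Cauchy's estimate. This gives the first
assertion, and shows that an idempotent multiplier is eventually $2$-periodic.
Conversely, $(-1)^{\cL}$ is an isometry, and
$\cP_k=(2\pi i)^{-1}\oint z^{-k-1}z^{\cL}\wrt z$, taken over a small circle, is
bounded by Theorem~\ref{t: WE}.
\end{proof}

Finally, the same criterion applies in two other settings. Let $\cN$ be the
operator on the cube $\{-1,1\}^d$, with uniform measure, which multiplies each
Walsh function $\prod_{i\in A}x_i$ by the cardinality of~$A$.

\begin{corollary}\label{c: transf}
Suppose that $1\le p<2$.

{\rm(i)} Let $m$ be a bounded sequence. Then $m(\cN)$ is bounded on
$L^r(\{-1,1\}^d)$ uniformly in $d$, for each $r$ in $(p,p')$, if and only if $m$
satisfies the conditions of Theorem~\ref{t: char}.

{\rm(ii)} Let $M$ be bounded and continuous on $(0,\infty)$. Then $M(-\Delta)$
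is bounded on $L^r(\BR^d)$ uniformly in $d$, for each $r$ in $(p,p')$, if and
only if $M$ extends to a holomorphic function in $S_{\phi_p}$ which is bounded
in every smaller sector.
\end{corollary}

The necessary conditions in these results come from Section~\ref{s: cont}. In
Section~\ref{s: bdd} we prove Theorems~\ref{t: main}--\ref{t: pq} and
Theorem~\ref{t: endpoint}~(i). The counterexample for
Theorem~\ref{t: endpoint}~(ii) is constructed in Section~\ref{s: unbdd}, and
Corollary~\ref{c: transf} is proved in Section~\ref{s: transf}.

\section{Continuation of the generating function}\label{s: cont}

Fix $p\le q$, write $E=E_{p,q}$, and let
$$
h(w)=\max_{z\in E}\,\Re(zw).
$$
Then $c\,|w|\le h(w)\le|w|$. The following lemma is the reason why one variable
is enough.

\begin{lemma}\label{l: support}
For every $w$ in $\BC$,
$$
h(w)=\min\,\{Q_p(a)+Q_{q'}(b): a,b\in\BC,\ 2ab=w\}.
$$
Consequently, $[m]_{p,q}=\sup_w|F(w)|\,\e^{-h(w)}$.
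\end{lemma}

\begin{proof}
Since $(q-1)(q'-1)=1$, we have
$Q_q(u)=\max_b\,\bigl[2\Re(ub)-Q_{q'}(b)\bigr]$. Therefore $z\in E$ if and only
if the real quadratic form
$$
\Phi_z(a,b)=Q_p(a)+Q_{q'}(b)-2\Re(zab)
$$
is nonnegative on $\BC^2$. This shows that $h(2ab)\le Q_p(a)+Q_{q'}(b)$. It also
shows that $E$ is the polar, for the pairing $\Re(zw)$, of the compact set
$$
\Sigma=\{2ab: Q_p(a)+Q_{q'}(b)=1\},
$$
which contains $0$. By the bipolar theorem, the convex hull of $\Sigma$ is
$\{h\le1\}$.

It remains to find $a$ and $b$ giving equality, and by homogeneity we may assume
that $h(w)=1$. Choose $z$ in $E$ with $\Re(zw)=1$, and write $w$ as a convex
combination, with positive weights, of points $2a_jb_j$ with
$Q_p(a_j)+Q_{q'}(b_j)=1$. Each of the numbers $2\Re(za_jb_j)$ is at most $1$ and
their average is $1$. Hence all the pairs $(a_j,b_j)$ belong to
$V=\{\Phi_z=0\}$. Since $\Phi_z\ge0$, the set $V$ is a real subspace of
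$\BC^2$. It meets $\{a=0\}$ only at the origin, so its dimension is at most two.

We claim that the cone $\{2ab:(a,b)\in V\}$ is convex (this is a case of a
theorem of Dines \cite{D}). The claim is obvious if $\dim V=1$. If $\dim V=2$,
the unit circle of $V$ is mapped onto a curve
$w_0+w_1\cos2t+w_2\sin2t$, that is, an ellipse, a segment or a point. Such a
curve generates the same cone as its convex hull, and the claim follows.

Thus $w=2ab$ for some $(a,b)$ in $V$, and then
$Q_p(a)+Q_{q'}(b)=\Re(zw)=1$.
\end{proof}

The next step is P\'olya's argument \cite{P} for the continuation of a Borel
transform.

\begin{lemma}\label{l: Borel}
If $[m]_{p,q}<\infty$, then $G$ extends holomorphically to $\BC\setminus E$, and
$$
|G(z)|\le\frac{[m]_{p,q}}{\dist(z,E)}\qquad\forall z\notin E.
$$
\end{lemma}

\begin{proof}
For $|\omega|=1$, let $\Pi_\omega$ be the half-plane
$\{z:\Re(\omega z)>h(\omega)\}$. By Lemma~\ref{l: support}, the function
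$$
G_\omega(z)=\omega\int_0^\infty F(t\omega)\,\e^{-t\omega z}\wrt t
$$
is holomorphic in $\Pi_\omega$, and
$|G_\omega(z)|\le[m]_{p,q}/\bigl(\Re(\omega z)-h(\omega)\bigr)$. If
$\Re(\omega z)>1$, we may integrate term by term, and find that
$G_\omega(z)=G(z)$.

The intersection of two half-planes $\Pi_\omega$ and $\Pi_{\omega'}$ is convex,
and stable under multiplication by numbers $t>1$. If it is nonempty, it
therefore contains an open set where $G_\omega=G=G_{\omega'}$, and so
$G_\omega=G_{\omega'}$ in the whole intersection. Hence the $G_\omega$ define a
single function in $\bigcup_\omega\Pi_\omega=\BC\setminus E$. The estimate
follows, because $\max_\omega\,\bigl(\Re(\omega z)-h(\omega)\bigr)=\dist(z,E)$
for $z\notin E$.
\end{proof}

\section{Boundedness in all dimensions}\label{s: bdd}

Suppose that $G$ extends holomorphically to the complement of a compact convex
set containing $0$. By Cauchy's theorem,
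\begin{equation}\label{f: Cauchy}
m(k)=\frac1{2\pi i}\oint z^k\,G(z)\wrt z\qquad\forall k\in\BN,
\end{equation}
for any closed curve that avoids this set and winds once around $0$.

We begin with Theorem~\ref{t: pq}. Assume (i). By Lemma~\ref{l: Borel}, $G$
extends to the complement of $E_{p+\varepsilon,q-\varepsilon}$ for all small
$\varepsilon>0$. These convex sets decrease to $E_{p,q}$, and (ii) follows.

Assume (ii), and let $p<r\le s<q$. For $z$ in $E_{p,q}$ and $|a|=1$,
$$
Q_s(za)\le Q_q(za)\le Q_p(a)\le Q_r(a).
$$
Equality throughout would force $\Re a=\Re(za)=0$ and then $z=\pm1$. But
$\pm1\notin E_{p,q}$, since $p<q$. Hence $Q_s(za)<Q_r(a)$, and $E_{p,q}$ lies in
the interior of $E_{r,s}$. We may therefore integrate over $\partial E_{r,s}$ in
(\ref{f: Cauchy}), and Theorem~\ref{t: WE} gives
$$
\sup_d\,\norm{m}{r,s;d}\le\frac1{2\pi}\int_{\partial E_{r,s}}|G(z)|\,|\mathrm{d}z|
<\infty.
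$$
This is (iii), which trivially implies (i). The proof of Theorem~\ref{t: pq} is
complete.

\medskip
Next we prove Theorem~\ref{t: endpoint}~(i). Let $E=E_{p,q}$ and $0<\rho<1$.
Applying (\ref{f: Cauchy}) to the curve $\rho^{-1}\partial E$, we get
$$
\rho^k\,m(k)=\frac1{2\pi i}\int_{\partial E}z^k\,\rho^{-1}\,G(z/\rho)\wrt z.
$$
Given $z$ in $\partial E$, there is a unimodular $\omega$ with
$\Re(\omega z)=h(\omega)\ge c$. Thus $\dist(z/\rho,E)\ge c\,(1-\rho)/\rho$. By
Lemma~\ref{l: Borel} and Theorem~\ref{t: WE}, the norm of $\rho^{\cL}m(\cL)$
from $L^p(\ga)$ to $L^q(\ga)$ is at most $C\,[m]_{p,q}/(1-\rho)$. Now it suffices
to use the formula
$$
(I+\cL)^{-\nu}=\frac1{\Gamma(\nu)}\int_0^1\rho^{\cL}\,(-\log\rho)^{\nu-1}\wrt\rho.
$$

\medskip
For Theorems~\ref{t: main} and~\ref{t: char} there is an additional difficulty.
All the lenses have the same vertices, so no curve in a larger lens surrounds a
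smaller one. The parts of the curve near $\pm1$ produce the functions $M_\pm$.

\begin{lemma}\label{l: decomp}
Suppose that $1<s<r<2$, that $G$ extends holomorphically to $\BC\setminus E_s$,
and that $|G(z)|\le B/\dist(z,\{\pm1\})$ there. Then $m$ has a representation as
in Theorem~\ref{t: char}~{\rm(iv)}, with
$$
\sup_{S_\phi}|M_+|+\sup_{S_\phi}|M_-|+\Vert\mu\Vert\le C\,B.
$$
The angle $\phi$, and a compact subset of $E_r\setminus\{\pm1\}$ supporting
$\mu$, may be chosen depending only on $s$ and~$r$.
\end{lemma}

\begin{proof}
By (\ref{f: lens}), the points $\pm\e^{-\zeta}$ belong to $E_r$ if and only if
$|\sinh\zeta|\,\sin\phi_r\le\sinh(\Re\zeta)$, and similarly for $E_s$. Moreover,
$\sinh(\Re\zeta)/|\sinh\zeta|=\cos(\arg\zeta)+o(1)$ as $\zeta\to0$. Fix $\theta$
in $(0,\pi/2)$ with
$$
\sin\phi_r<\cos\theta<\sin\phi_s.
$$
Then there is a $\delta$ in $(0,1/2)$ such that, for $0<|\zeta|\le\delta$,
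\begin{equation}\label{f: position}
\pm\e^{-\zeta}\notin E_s\ \hbox{ if }\ |\arg\zeta|\ge\theta,
\qquad\hbox{and}\qquad
\pm\e^{-\zeta}\in E_r\ \hbox{ if }\ |\arg\zeta|=\theta.
\end{equation}

For $0<\varepsilon\le\delta$, let $\Gamma_\varepsilon$ be the path that goes
radially from $\delta\e^{i\theta}$ to $\varepsilon\e^{i\theta}$, follows the
circle $|\zeta|=\varepsilon$ through $-\varepsilon$ to
$\varepsilon\e^{-i\theta}$, and then goes radially to $\delta\e^{-i\theta}$. Its
image under $\zeta\mapsto\e^{-\zeta}$ leads from $\overline z_0$ to the point
$z_0=\exp(-\delta\e^{-i\theta})$, which lies in the first quadrant. By
(\ref{f: position}), $z_0$ is on the upper boundary arc of $E_t$ for some $t$ in
$(s,r]$. Let $\sigma$ be the part of this arc that goes from $z_0$ to
$-\overline z_0$. It is a compact subset of $E_r\setminus E_s$.

The four paths $\exp(-\Gamma_\varepsilon)$, $\sigma$,
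$-\exp(-\Gamma_\varepsilon)$ and $\{-z:z\in\sigma\}$, in this order, form a
closed curve which avoids $E_s$ and winds once around $0$. Formula
(\ref{f: Cauchy}) for this curve is (\ref{f: repr}), where $\mu$ is the measure
$(2\pi i)^{-1}G(z)\wrt z$ on the second and fourth paths, and
$$
M_\pm(\la)=\mp\frac1{2\pi i}\int_{\Gamma_\varepsilon}
\e^{-(\la+1)\zeta}\,G(\pm\e^{-\zeta})\wrt\zeta.
$$
Clearly $\Vert\mu\Vert\le CB$. The functions $M_\pm$ are entire, and by
(\ref{f: position}) and Cauchy's theorem they do not depend on $\varepsilon$.

Choose $\phi$ with $\phi_r<\phi<\pi/2-\theta$. Given $\la$ in $S_\phi$, take
$\varepsilon=\min(\delta,1/|\la|)$. On $\Gamma_\varepsilon$ we have
$|G(\pm\e^{-\zeta})|\le CB/|\zeta|$. On the circular part $|\la\zeta|\le1$, and
on the radial parts $\Re(\la\zeta)\ge|\la\zeta|\cos(\phi+\theta)$. The radial
parts are absent unless $\varepsilon=1/|\la|$. Hence
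$$
|M_\pm(\la)|\le CB+CB\int_{1/|\la|}^\infty\e^{-c|\la|u}\,\frac{\mathrm{d}u}{u}
\le CB,
$$
as required.
\end{proof}

If $m$ has the form (\ref{f: repr}), then on polynomials
$$
m(\cL)=M_+(\cL)+(-1)^{\cL}\,M_-(\cL)+\int z^{\cL}\wrt\mu(z).
$$
We apply Theorem~\ref{t: CD} to the first two terms and Theorem~\ref{t: WE} to
the third, and obtain, with $C$ depending only on $r$ and $\phi$,
\begin{equation}\label{f: suff}
\sup_d\,\norm{m}{r;d}\le
C\,\Bigl(\sup_{S_\phi}|M_+|+\sup_{S_\phi}|M_-|\Bigr)+\Vert\mu\Vert.
\end{equation}

Now we can prove Theorem~\ref{t: main}. Suppose first that $r<2$, and set
$s=(p+r)/2$. By Lemma~\ref{l: Borel} and (\ref{f: dist}), the hypothesis of
Lemma~\ref{l: decomp} holds with $B=C\,[m]_p$, and (\ref{f: suff}) gives the
desired estimate. The case $r>2$ follows by duality, and the case $r=2$ from
(\ref{f: sup}).

In Theorem~\ref{t: char}, it is clear that (v) implies (i) and that (i) implies
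(ii). Assume (ii). By Lemma~\ref{l: Borel}, $G$ extends to the complement of
$E_s$ for each $s$ in $(p,2)$, and thus to the complement of
$\bigcap_sE_s=E_p$. To get the bound in (iii), choose $s$ in $(p,r)$ and combine
Lemma~\ref{l: Borel} for $E_s$ with (\ref{f: dist}) for the pair $s<r$. Next,
(iii) implies (iv) by Lemma~\ref{l: decomp}. Finally, (iv) implies (v) by
(\ref{f: suff}) and duality. This concludes the proofs of both theorems.

\section{Unboundedness at the endpoint}\label{s: unbdd}

In this section we prove Theorem~\ref{t: endpoint}~(ii). Let $1<p<2$ and $d=1$.
By Theorem~\ref{t: main}, $\sup|m|\le C\,[m]_p$. It follows that the bounded
sequences with $[m]_p<\infty$ form a Banach space with norm $[m]_p$, on which the
functionals $m\mapsto m(k)$ are continuous. If all these sequences were
multipliers of $L^p(\ga)$, the closed graph theorem would give
$\norm{m}{p;1}\le C\,[m]_p$. It is therefore enough to find, for each positive
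integer $n$, a sequence $m$ such that
\begin{equation}\label{f: aim}
[m]_p\le3
\qquad\hbox{and}\qquad
\norm{m}{p;1}\ge n^{1/p-1/2}.
\end{equation}

Let $z$ be a point of the open upper boundary arc of $E_p$. By
(\ref{f: difference}),
\begin{equation}\label{f: equality}
Q_p(a)-Q_p(za)
=\frac{2-p}2\,\Bigl(\bigl|(1-z^2)\,a^2\bigr|-\Re\bigl[(1-z^2)\,a^2\bigr]\Bigr).
\end{equation}
Since $\Re(1-z^2)>0$, we may define
$$
\beta(z)=-\tan\bigl(\tfrac12\arg(1-z^2)\bigr),\qquad
a(z)=1+i\beta(z),\qquad
\alpha(z)=\Re\bigl(z\,a(z)\bigr).
$$
Then $|\beta|<1$, and $a(z)$ is the only number with real part $1$ for which
(\ref{f: equality}) vanishes. The functions $\alpha$ and $\beta$ are real
analytic on the arc, and both vanish at its midpoint. Neither is constant, for
$\beta$ has no other zero and $\alpha(z)\to1$ as $z\to1$. Hence we can choose
points $z_1,\ldots,z_n$ on the arc such that the numbers $\alpha_j=\alpha(z_j)$
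are distinct, and so are the numbers $\beta_j=\beta(z_j)$. With $\rho<1$ close
to $1$, set
$$
m(k)=\sum_{j=1}^n\bigl(z_j^k-(\rho z_j)^k\bigr),
\qquad\hbox{so that}\qquad
F(w)=\sum_{j=1}^n\bigl(\e^{z_jw}-\e^{\rho z_jw}\bigr).
$$

We first estimate $[m]_p$. Fix $w$, and let $z_w\in E_p$ satisfy
$\Re(z_ww)=h(w)$. The lens is an intersection of discs of radius $\sec\phi_p$.
Thus, for $z$ in $E_p$, it contains the disc with centre $(z+z_w)/2$ and radius
$|z-z_w|^2\cos\phi_p/8$. Consequently,
\begin{equation}\label{f: strong}
\Re(zw)\le h(w)-c\,|w|\,|z-z_w|^2\qquad\forall z\in E_p.
\end{equation}
Choose $\eta>0$ so that the distances between the $z_j$ are at least $2\eta$,
and assume that $1-\rho\le\eta/2$. There is at most one $j$ with
$|z_j-z_w|<\eta$, and the corresponding term of $F$ is at most $2\e^{h(w)}$ in
absolute value. For the other $j$, we apply (\ref{f: strong}) to the points
$uz_j$, $\rho\le u\le1$, and get
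$$
\bigl|\e^{z_jw}-\e^{\rho z_jw}\bigr|
\le(1-\rho)\,|w|\,\e^{h(w)-c\,\eta^2|w|}
\le C\,(1-\rho)\,\eta^{-2}\,\e^{h(w)}.
$$
By Lemma~\ref{l: support}, $[m]_p\le3$ if $\rho$ is close enough to $1$. We fix
such a $\rho$.

For the lower bound, write $\widetilde e_a=e_a/\norm{e_a}{p}$. A computation
gives
\begin{equation}\label{f: packet}
\e^{-x^2/p}\,\widetilde e_a(x)
=\e^{-(x-p\Re a)^2/p}\;\e^{2i(x-\Re a)\Im a}.
\end{equation}
With $a_j=a(z_j)$ and $t>0$ large, let $f_t=\sum_j\widetilde e_{ta_j}$. All the
$a_j$ have real part $1$. Hence, by (\ref{f: packet}) and a translation, there
are unimodular numbers $c_j(t)$ such that
$$
\norm{f_t}{p}
=\Bigl\Vert\sum_jc_j(t)\,\e^{2it\beta_jx}\Bigr\Vert_p
\le\Bigl\Vert\sum_jc_j(t)\,\e^{2it\beta_jx}\Bigr\Vert_2,
$$
the norms being taken with respect to $\ga$. Since the $\beta_j$ are distinct,
the right-hand side tends to $n^{1/2}$ as $t\to\infty$.

On the other hand, $Q_p(z_ja_j)=Q_p(a_j)$, whereas $Q_p(z_la_j)<Q_p(a_j)$ for
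$l\ne j$ and $Q_p(\rho z_la_j)<Q_p(a_j)$ for all $l$. By (\ref{f: Q}),
$$
m(\cL)f_t=\sum_j\widetilde e_{tz_ja_j}+o(1)
\qquad\hbox{in } L^p(\ga).
$$
In view of (\ref{f: packet}), the terms of this sum have norm $1$ and are
concentrated near the points $pt\alpha_j$, whose mutual distances tend to
infinity. Thus $\norm{m(\cL)f_t}{p}\to n^{1/p}$. This proves (\ref{f: aim}), and
Theorem~\ref{t: endpoint} follows.

\section{Transference arguments}\label{s: transf}

It remains to prove Corollary~\ref{c: transf}. We approximate exponentials by
products, as in the central limit theorem. Let $\xi_1,\xi_2,\ldots$ be
independent copies of a bounded real random variable with mean $0$ and variance
$2$, and set
$$
e_{a,n}=\prod_{j=1}^n\bigl(1+a\,\xi_j/\sqrt n\bigr).
$$
By Taylor's formula, the mean of $|1+a\xi_j/\sqrt n|^s$ is
$1+s\,Q_s(a)/n+O(n^{-3/2})$. Hence, for $1<s<\infty$ and any bounded sequence
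$m$,
\begin{equation}\label{f: CLT}
\norm{e_{a,n}}{s}\to\e^{Q_s(a)}
\qquad\hbox{and}\qquad
\sum_{k=0}^n m(k)\binom nk\Bigl(\frac{2ab}n\Bigr)^k\to F(2ab)
\end{equation}
as $n\to\infty$.

Consider first the cube, and take $\xi_j=\sqrt2\,x_j$. The sum in
(\ref{f: CLT}) is then the mean of $(m(\cN)e_{a,n})\,e_{b,n}$. So uniform
boundedness on $L^r$ implies $[m]_r<\infty$, which gives condition (ii) of
Theorem~\ref{t: char}. Conversely, assume condition (iv) of that theorem. For
$z$ in $E_r$, the operator $z^{\cN}$ is a contraction on $L^r(\{-1,1\}^d)$. This
was proved by Weissler \cite{W} for $r\le3/2$, and by Ivanisvili and Nazarov
\cite{IN} in general. Theorem~\ref{t: CD} applies to $\cN$, and $(-1)^{\cN}$ is
an isometry. Thus (\ref{f: suff}) holds with $\cN$ in place of $\cL$, and part
(i) follows by duality.

In part (ii), sufficiency is a case of Theorem~\ref{t: CD}. For the necessity,
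fix $p<s<r<2$. By dilation, the operators $M(-t\Delta)\,(I-\e^{R\Delta})$ are
bounded on $L^s(\BR^d)$, uniformly in $d$ and in $t,R>0$. Their symbols are
continuous. By de Leeuw's theorem \cite[Chapter~VII, Theorem~3.8]{SW}, the
restrictions of these symbols to the integer lattice are multipliers of
$L^s(\BT^d)$, with no larger norms. Letting $R\to\infty$, we see that
$M(-t\Delta)$ is uniformly bounded in the norm of $L^s(\BT^d)$ on trigonometric
polynomials with mean zero.

On $\BT^{n+1}$, with coordinates $x_0,\ldots,x_n$, take $\xi_j=2\cos x_j$. The
mean of
$$
\bigl[M(-t\Delta)(\e^{ix_0}e_{a,n})\bigr]\,\e^{-ix_0}e_{b,n}
$$
is the sum in (\ref{f: CLT}) for the sequence $m_t(k)=M(t(k+1))$. Therefore
$\sup_t\,[m_t]_s<\infty$. By Lemma~\ref{l: Borel}, (\ref{f: dist}) and
Lemma~\ref{l: decomp}, there are holomorphic functions $M_t$, uniformly bounded
in $S_{\phi_r}$, such that $m_t(k)-M_t(k)\to0$ as $k\to\infty$ through even
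integers, uniformly in~$t$.

By Montel's theorem, the functions $\la\mapsto M_t(\la/t)$ converge locally
uniformly in $S_{\phi_r}$, along some sequence $t\to0$, to a bounded holomorphic
function $\widetilde M$. Given $\la>0$, choose even integers $k=k(t)$ with
$tk\to\la$. Since $M$ is continuous,
$$
M(\la)=\lim m_t(k)=\lim M_t(k)=\widetilde M(\la).
$$
As $r$ in $(p,2)$ was arbitrary, $M$ has the required extension, and the proof
is complete.

\end{document}
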